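\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,shuffle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\F{\mathrm{F}}
\def\L{\mathcal{L}}
\def\Q{\mathbb{Q}}
\def\Li{\textup{Li}}
\def\Cor{\textup{Cor}}
\def\QLi{\textup{QLi}^{\textup{sym}}_{2k}}

\title{Higher Nielsen formulas in an arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Goncharov depth conjecture predicts that the polylogarithm $\Li_{k;1,\dots,1}(1,a_2,\dots,a_k)$ has depth less than $k$. For every $k$ we prove this on a hypersurface, leaving $k-2$ arguments free. We also show that the whole conjecture in weight $2k$ and depth $k$ follows from a statement about an explicit finite system of linear equations over $\Q$. We do not prove the conjecture itself for any $k\geq 4$.
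\end{abstract}

\maketitle

\section{Introduction}

\subsection{The depth conjecture in weight $2k$ and depth $k$}
Let $\F$ be a field of characteristic zero, and let $\L(\F)$ be its Lie coalgebra of multiple polylogarithms (\cite{MR22}, \cite{CMRR}), with the depth filtration $\mathcal D_\bullet$. The conjecture of Goncharov \cite[Conjecture 7.6]{Gon01} describes this filtration in terms of the truncated coproduct $\overline\Delta$. By a theorem of Rudenko \cite{Rud20}, the depth never exceeds half of the weight. At this boundary the conjecture takes the following form.

\begin{conjecture}[Depth conjecture in weight $2k$ and depth $k$]\label{ConjDepth}
The map
\begin{equation}\label{Coproduct}
\overline{\Delta}^{[k-1]}\colon \mathrm{gr}^{\mathcal D}_k\L_{2k}(\F)\longrightarrow \textup{CoLie}_k(\mathcal B_2(\F))
\end{equation}
is an isomorphism.
\end{conjecture}

The case $k=2$ is due to Zagier and Gangl \cite{Gan16}; see also \cite{GR18}. Matveiakin and Rudenko \cite{MR22} split the general case into two statements about $\Li^{\L}_{k;1,\dots,1}$ modulo lower depth. The \emph{higher Zagier formulas} are the two-term dilogarithm identities in each argument. The \emph{higher Gangl formula} is the five-term relation modulo those identities. For $k=3$ they proved the second statement, and Charlton \cite{Cha24} proved the first. Charlton's starting point was the case $k=3$ of the following consequence of Conjecture \ref{ConjDepth}.

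\begin{conjecture}[Higher Nielsen formula, {\cite[\S2]{Cha24}}]\label{ConjNielsen}
For $a_2,\dots,a_k\in\F^\times$ the element $\Li^{\L}_{k;1,\dots,1}(1,a_2,\dots,a_k)$ has depth at most $k-1$.
\end{conjecture}

\subsection{The higher Nielsen formula on a hypersurface}
The proofs quoted above treat one weight at a time. Our first result holds in all weights and imposes a single condition on the arguments.

\begin{theorem}\label{ThmHypersurface}
Let $a_1,\dots,a_k\in\F^\times$ and $a_1=1$. Suppose that $a$ and $a'$ are the first two terms of this sequence different from $1$, and that
\[
a'=\frac1{1-a}\qquad\text{or}\qquad a'=1-\frac1a .
\]
Then $\Li^{\L}_{k;1,\dots,1}(a_1,\dots,a_k)$ has depth at most $k-1$.
\end{theorem}

In particular, Conjecture \ref{ConjNielsen} holds on the hypersurface $a_3(1-a_2)=1$ for every $k\geq3$. We derive the theorem in \S\ref{SecHyper} from a functional equation, Proposition \ref{PropSliding}, which holds without any condition on the variables.

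\subsection{Application: reduction to linear algebra}
Consider a Lie polynomial $\Phi(x,e_1,\dots,e_k)$ over $\Q$ which has degree $k$ in $x$ and degree one in each $e_i$. For $\pi\in\mathbb S_k$ put
\[
f_\pi(t_0,\dots,t_k)=\sum_{n_0+\dots+n_k=k}
\bigl(\text{coefficient of } x^{n_0}e_{\pi(1)}x^{n_1}\cdots e_{\pi(k)}x^{n_k}\text{ in }\Phi\bigr)\,t_0^{n_0}\cdots t_k^{n_k}.
\]
Let $S$ be a nonempty proper subset of $\mathbb Z/(k+1)$. We denote by $1_S\in\{0,1\}^{k+1}$ its indicator vector and by $s(S)$ the number of maximal cyclic intervals in $S$. Let $\mathcal V_k$ be the space of those $\Phi$ for which every $f_\pi$ satisfies two conditions:
\begin{enumerate}
\item[(A)] $f_\pi$ vanishes to order at least $s(S)$ at $1_S$, for every $S$;
\item[(B)] $\partial f_\pi/\partial t_i$ vanishes at $1_S$ when $S$ is the complement of $\{i,i+1\}$.
\end{enumerate}

\begin{theorem}\label{ThmLinear}
Let $k\geq2$. Suppose that the word $x^{k-1}e_1xe_2\cdots e_k$ has coefficient zero in every element of $\mathcal V_k$. Then Conjecture \ref{ConjDepth} holds for this $k$ and every field of characteristic zero.
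\end{theorem}

For a given $k$ the hypothesis is a finite rank computation. We verify it for $k=2,3$ in \S\ref{SecExamples}, which gives a short proof of the known cases. We do not know whether it holds for all $k$.

The proof of Theorem \ref{ThmLinear} uses the following step, which is established in \S\ref{SecNielsen}.

\begin{proposition}\label{PropKernel}
The kernel of \eqref{Coproduct} is spanned by the elements $\Li^{\L}_{k;1,\dots,1}(1,a_2,\dots,a_k)$.
\end{proposition}

The method of degenerating the functional equation for quadrangular polylogarithms comes from \cite{GR18}, \cite{MR22} and \cite{Cha24}. The polygons of \S\ref{SecZagier} are modeled on the degeneration $D_1$ of \cite[\S4.4]{MR22}. The sign argument of \S\ref{SecGangl} is in the spirit of \cite[\S4.3]{MR22}.

\section{Quadrangular polylogarithms of degenerate polygons}

\subsection{Conventions and known facts}\label{SecFacts}
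Fix $k\geq2$. We write $\equiv$ for congruence in $\L_{2k}$ modulo $\mathcal D_{k-1}\L_{2k}$. The word
\[
[a_1|\dots|a_k]=\{a_1\}\otimes\dots\otimes\{a_k\}
\]
stands for $\Li^{\L}_{k;1,\dots,1}(a_1,\dots,a_k)$, and $\{0\}=\{\infty\}=0$. We write $1^m$ for a word of $m$ letters $\{1\}$. The cross-ratio is
\[
[x_0,x_1,x_2,x_3]=\frac{(x_0-x_1)(x_2-x_3)}{(x_1-x_2)(x_3-x_0)}.
\]
Specialization is understood as in \cite[\S2]{CMRR}. We will use four facts.

\smallskip
\noindent(P1) \emph{Correlators} (\cite[\S2]{MR22}, \cite{CMRR}). The correlator $\Cor(x_0,\dots,x_{2k})$ is cyclically symmetric and affine invariant. It has depth at most $k-1$ if $k+1$ of its entries coincide, and in particular if its entries take only two values. Moreover,
\[
[a_1|\dots|a_k]\equiv(-1)^k\,\Cor(\underbrace{0,\dots,0}_{k},1,a_1,a_1a_2,\dots,a_1\cdots a_k).
\]

\noindent(P2) \emph{Specialization} (\cite[Lemma 2.5]{MR22}). Specializing a variable to a point of $\mathbb P^1$ preserves the depth filtration. Modulo lower depth it acts on words letter by letter.

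\smallskip
\noindent(P3) \emph{Quasi-shuffle relations} (\cite[Proposition 3.10]{Rud20}). Polylogarithms $\Li^{\L}_{n_0;n_1,\dots,n_r}$ with fixed $n_0$ satisfy the quasi-shuffle relations. Hence $u\shuffle v\equiv0$ for nonempty words of total length $k$. It follows that reversing a word multiplies it by $(-1)^{k-1}$. It also follows that any word is a combination of its rearrangements that begin with a prescribed letter.

\smallskip
\noindent(P4) \emph{Quadrangular polylogarithms} (\cite[Theorem 1.2]{Rud20}, \cite[\S3.2]{MR22}). Up to sign, $\QLi(x_0,\dots,x_{2n+1})$ is obtained from the part of degree $2k+1$ of
\begin{equation}\label{Generating}
\prod_{i=0}^{n}\frac{1-t_{2i}}{1-t_{2i+1}}
\end{equation}
by replacing $\prod t_i^{m_i}$ with the correlator listing $x_0$ $m_0$ times, then $x_1$ $m_1$ times, and so on. We also use this definition for arbitrary points of $\mathbb P^1_\F$, omitting the correlators that contain $\infty$.

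For generic points, $\QLi(x_0,\dots,x_{2n+1})\equiv0$ if $n<k$. For $n=k$ the quadrangulation formula gives
\begin{equation}\label{Quadrangulation}
\QLi(x_0,\dots,x_{2k+1})\equiv\pm\, Q(x_0,\dots,x_{2k+1}),
\end{equation}
with a sign depending only on $k$. Here $Q(x_0,x_1)$ is the empty word, and
\begin{equation}\label{Recursion}
Q(x_0,\dots,x_{2n+1})=\sum_{i=0}^{2n-2}\iota^i\langle x_i,x_{i+1},x_{i+2},x_{i+3}\rangle\otimes Q(x_0,\dots,x_i,x_{i+3},\dots,x_{2n+1}),
\end{equation}
where $\iota\{a\}=-\{a^{-1}\}$ and $\langle x_0,x_1,x_2,x_3\rangle=\{[x_0,x_1,x_2,x_3]\}$. Thus $Q$ is a sum over quadrangulations, together with an order in which the quadrangles are cut off. Our words are the reverses of those in \cite{Rud20} and \cite{MR22}.

Finally, \cite[Proposition 3.6]{MR22} gives
\begin{equation}\label{Main}
\sum_{j=0}^{2k+2}(-1)^jQ(x_0,\dots,\widehat{x_j},\dots,x_{2k+2})\equiv0 .
\end{equation}

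\subsection{Coinciding vertices}
We extend \eqref{Recursion} to arbitrary points of $\mathbb P^1_\F$ as follows. If $x_0=x_2$ or $x_1=x_3$, put $\langle x_0,x_1,x_2,x_3\rangle=\{1\}$. If neither equality holds but two of the points coincide, put $\langle x_0,x_1,x_2,x_3\rangle=0$.

\begin{lemma}\label{LemDegenerate}
All statements of \textup{(P4)} hold for arbitrary points of $\mathbb P^1_\F$. Modulo lower depth, $Q(x_0,\dots,x_{2k+1})$ vanishes when two cyclically adjacent vertices coincide, and it changes sign under the cyclic shift.
\end{lemma}

\begin{proof}
Start with independent variables and specialize them one at a time. At each step a correlator either specializes by substitution, or becomes a correlator with at most two values, which vanishes by (P1). So $\QLi$ specializes by substitution modulo lower depth, in whatever order we proceed.

To evaluate the right side of \eqref{Quadrangulation} we choose a particular order. First we identify those variables which have the same parity and the same intended value. Then we send the remaining variables to their values. The first stage makes the cross-ratio equal to $1$ exactly when $x_0=x_2$ or $x_1=x_3$. In any other quadrangle only adjacent vertices can collide, and then the cross-ratio becomes $0$ or $\infty$. The first claim now follows from (P2).

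Suppose that the endpoints of one side coincide and the points are otherwise generic. Every quadrangulation then contains a quadrangle with symbol $0$. Specialization gives the vanishing in general. For the last claim, apply \eqref{Main} to $(x_0,\dots,x_{2k+1},x_0)$. Only the first and the last terms survive.
\end{proof}

In view of this lemma and (P2), it is enough to prove our identities for independent variables. The next lemma removes most of the letters $\{1\}$ from \eqref{Recursion}.

\begin{lemma}\label{LemCancel}
Assume that $x_0\neq x_2$ and $x_{2n-1}\neq x_{2n+1}$. Then the right side of \eqref{Recursion} equals the sum of its terms with $x_i,\dots,x_{i+3}$ distinct, minus the sum of its terms with both $x_i=x_{i+2}$ and $x_{i+1}=x_{i+3}$.
\end{lemma}

\begin{proof}
Suppose that $x_{j-1}=x_{j+1}$, so that $2\leq j\leq 2n-1$. The terms $i=j-2$ and $i=j-1$ leave the same smaller polygon, and they begin with $\{1\}$ taken with opposite signs. So they cancel. As $j$ varies, these pairs cover each term with exactly one of the two equalities once, and each term with both equalities twice.
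\end{proof}

\subsection{Lattice paths}
For $p+q=k$ put
\[
A(u_0,\dots,u_p\,|\,v_0,\dots,v_q)=Q(u_p,\infty,\dots,\infty,u_1,\infty,u_0,\ v_0,\infty,v_1,\infty,\dots,\infty,v_q).
\]
Consider a path from $(0,0)$ to $(p,q)$ with steps $(1,0)$ and $(0,1)$. Put $d_r=v_j-u_i$, where $(i,j)$ is its position after $r$ steps.

\begin{lemma}\label{LemPaths}
If $u_i,v_j\in\F$ and $u_i\neq v_j$ for all $i,j$, then
\[
A(u_0,\dots,u_p\,|\,v_0,\dots,v_q)\equiv\sum_{\textup{paths}}\Bigl[\frac{d_0}{d_1}\Big|\frac{d_1}{d_2}\Big|\dots\Big|\frac{d_{k-1}}{d_k}\Bigr].
\]
\end{lemma}

\begin{proof}
We may assume that the points are generic. By Lemma \ref{LemCancel}, only the quadrangles $(u_1,\infty,u_0,v_0)$ and $(u_0,v_0,\infty,v_1)$ contribute to \eqref{Recursion}. Both start at an even position. Their cross-ratios are $\frac{v_0-u_0}{v_0-u_1}$ and $\frac{v_0-u_0}{v_1-u_0}$. Cutting off either of them leaves a polygon of the same shape, so we can iterate.
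\end{proof}

We note two consequences. If $u_0=\dots=u_p$ and $p,q\geq1$, the sum in the lemma is the shuffle product of $1^p$ with a word. Therefore
\begin{equation}\label{Constant}
A(u,\dots,u\,|\,v_0,\dots,v_q)\equiv0 .
\end{equation}
Next, the polygons defining $A(0\,|\,v_0,\dots,v_k)$ and $A(v_k,\dots,v_0\,|\,0)$ differ by a cyclic shift. Hence $[a_1|\dots|a_k]\equiv-[a_k^{-1}|\dots|a_1^{-1}]$, and by (P3)
\begin{equation}\label{Inversion}
\iota^{\otimes k}w\equiv w\quad\text{for every word }w .
\end{equation}

\section{The higher Nielsen formula on a hypersurface}\label{SecHyper}

\subsection{A functional equation}
To apply \eqref{Main} to words with many free letters, one needs polygons containing a long string $v_0,\infty,v_1,\dots,\infty,v_n$. Omitting a vertex $\infty$ from this string usually produces a number of terms that is exponential in $n$. We choose the rest of the polygon so that all these terms vanish.

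\begin{proposition}\label{PropSliding}
Let $m\geq1$, $n\geq0$ and $m+n+1=k$. For $0\leq j\leq m$ put
\[
E_j=A(\underbrace{c,\dots,c}_{j+1},\underbrace{b,\dots,b}_{m-j+1}\,|\,v_0,\dots,v_n).
\]
Then $E_j\equiv0$ for all $b,c,v_0,\dots,v_n\in\mathbb P^1_\F$.
\end{proposition}

\begin{proof}
We may assume that $b,c,v_0,\dots,v_n$ are independent variables. Choose $p,q\geq1$ with $p+q=m+1$. Let $B=(b,\infty,b,\dots,\infty,b)$ contain $p+1$ copies of $b$, and let $C=(c,\infty,c,\dots,\infty,c)$ contain $q+1$ copies of $c$. Apply \eqref{Main} to the $(2k+3)$-gon
\[
(B,\ C,\ v_0,\infty,v_1,\dots,\infty,v_n).
\]
There are four kinds of terms.

\smallskip
(i) Omit an inner vertex of $B$ or $C$, or a vertex $v_i$ with $0<i<n$. Two adjacent vertices then coincide, and the term vanishes.

(ii) Omit the first vertex of $B$, the last vertex of $C$, or one of $v_0,v_n$. After a cyclic shift we obtain the left side of \eqref{Constant} with $u=b$ or $u=c$. The term vanishes.

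(iii) Omit the vertex $\infty$ between $v_{i-1}$ and $v_i$. After a cyclic shift we obtain
\begin{equation}\label{Shape}
(v_i,\infty,\dots,\infty,v_n,\ B,\ C,\ v_0,\infty,\dots,\infty,v_{i-1}).
\end{equation}
We claim that $Q=0$ for every polygon of this shape. The only quadruples of consecutive distinct vertices are $(v_{n-1},\infty,v_n,b)$ and $(c,v_0,\infty,v_1)$, when they are present. Quadruples of the form $(y,z,y,z)$ occur only inside $B$ or $C$, and only when that string has at least five vertices. Cutting off any of these quadrangles leaves a shorter polygon of shape \eqref{Shape}, in which $B$ and $C$ still have at least three vertices each. The shortest such polygon is an octagon, and it contains none of these quadruples. The claim follows by induction from Lemma \ref{LemCancel}.

(iv) Omit the last vertex of $B$ or the first vertex of $C$. We obtain $E_q$ and $E_{q-1}$, with opposite signs.

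\smallskip
Thus $E_0\equiv E_1\equiv\dots\equiv E_m$. By Lemma \ref{LemPaths}, the sum $E_0+\dots+E_m$ is the shuffle product of $1^m$ with the sum over lattice paths for $(c,b\,|\,v_0,\dots,v_n)$. So this sum vanishes, and hence so does each $E_j$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmHypersurface}}
Put
\[
\beta_i=\frac{v_{i-1}-b}{v_i-b},\qquad \gamma_i=\frac{v_{i-1}-c}{v_i-c}.
\]
By Lemma \ref{LemPaths}, the congruence $E_m\equiv0$ reads
\begin{equation}\label{Sliding}
\sum_{j=0}^n\bigl(1^m\shuffle[\gamma_1|\dots|\gamma_j]\bigr)\otimes\Bigl[\frac{v_j-c}{v_j-b}\Big|\beta_{j+1}\Big|\dots\Big|\beta_n\Bigr]\equiv0 .
\end{equation}
Fix $0\leq l<n$ and specialize
\[
b=0,\qquad c=1,\qquad v_0=\dots=v_l=\frac1{1-a},\qquad v_{l+1}=1 .
\]
Then $\gamma_{l+1}=\infty$, so the terms with $j>l$ disappear. What remains is
\[
\sum_{j=0}^{l}\binom{m+j}{j}\,1^{m+j}\otimes\{a\}\otimes1^{l-j}\otimes\Bigl\{\frac1{1-a}\Bigr\}\otimes w\equiv0,
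\]
where $w=[\beta_{l+2}|\dots|\beta_n]$ is an arbitrary word. The terms with $j>0$ have fewer than $l$ letters $\{1\}$ between $\{a\}$ and $\{1/(1-a)\}$. Induction on $l$, for all $m\geq1$ at once, shows that the term $j=0$ vanishes. This is the case $a'=1/(1-a)$ of the theorem. The other case follows from it by \eqref{Inversion}. \qed

\section{From the Nielsen formula to the depth conjecture}\label{SecNielsen}

In this section $\approx$ denotes congruence modulo lower depth and modulo words containing the letter $\{1\}$. By (P3), such words are combinations of words beginning with $\{1\}$. We may therefore put $\{1\}=0$, so that a quadrangle contributes to \eqref{Recursion} only if its vertices are distinct. The relation $\approx$ is preserved by specialization.

\subsection{Higher Zagier formulas}\label{SecZagier}
Let $V$ be the $\Q$-vector space with basis $\{a\}$, $a\in\F\setminus\{0,1\}$. The operators $\iota$ and $\sigma\{a\}=-\{1-a\}$ generate an action of $\mathbb S_3$ on $V$. Put $\rho=\sigma\iota$ and $\tau=\iota\sigma\iota$, so that
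\[
\rho\{a\}=\Bigl\{1-\frac1a\Bigr\},\qquad \rho^{-1}\{a\}=\Bigl\{\frac1{1-a}\Bigr\},\qquad \tau\{a\}=-\Bigl\{\frac a{a-1}\Bigr\}.
\]
We have $V=J\oplus V^{\mathbb S_3}$, where $J=(1-\sigma)V+(1-\tau)V$.

Let $p_i=\infty$ for even $i$ and $p_i=0$ for odd $i$. Let $y_0,\dots,y_k$ be independent variables, and put $a_i=y_i/y_{i-1}$. By \eqref{Inversion}, in computing $Q$ of any $(2k+2)$-gon we may replace $\iota^i$ by $\iota^{i+1}$ throughout. In this subsection we do so whenever the vertices $0$ occupy odd positions. With this convention the quadrangles $(0,\infty,y_{i-1},y_i)$ and $(\infty,0,y_{i-1},y_i)$ contribute $\rho\{a_i\}$ and $-\rho^{-1}\{a_i\}$, respectively. A quadrangle with distinct vertices contains at most one side $(p_i,p_{i-1})$.

\begin{lemma}\label{LemRotation}
Let $R=\rho\otimes\rho^{-1}\otimes\rho\otimes\cdots$. Then $Rw\approx w$ for every $w\in V^{\otimes k}$.
\end{lemma}

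\begin{proof}
Apply \eqref{Main} to $(p_{k+1},\dots,p_0,y_0,\dots,y_k)$. Omitting an inner vertex $p_i$ gives zero. Omitting a vertex $y_i$ leaves $k+1$ sides $(p_j,p_{j-1})$ for $k$ quadrangles, and this gives zero too. Each of the two remaining terms has a single contributing quadrangulation, which pairs these sides with the sides $(y_{i-1},y_i)$. For $w=[a_1|\dots|a_k]$ we obtain
\[
(-1)^{\lfloor k/2\rfloor}Rw+(-1)^{k+1+\lceil k/2\rceil}R^{-1}w\approx0 .
\]
So $Rw\approx R^{-1}w$, and it remains to note that $R^3=1$.
\end{proof}

Let $K$ be the space of those $\xi\in V\otimes V$ for which $\xi\otimes w\approx0$ for all $w\in V^{\otimes(k-2)}$. By \eqref{Inversion} and Lemma \ref{LemRotation}, $K$ is stable under the group $H\cong\mathbb S_3$ generated by $\mathbf i=\iota\otimes\iota$ and $\rho\otimes\rho^{-1}$. This group contains $\mathbf s=\sigma\otimes\tau$.

For $z_0+z_1+z_2+z_3=0$ put
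\[
\zeta(z_0,z_1)=\Bigl\{\frac{z_0}{z_0+z_1}\Bigr\}+\Bigl\{\frac{z_1}{z_0+z_1}\Bigr\},\qquad
W(z_0,z_1,z_2,z_3)=\zeta(z_0,z_1)\otimes\Bigl\{\frac{z_2+z_3}{z_2}\Bigr\}.
\]

\begin{lemma}\label{LemLocal}
We have $W(z_0,z_1,z_2,z_3)-\mathbf i\,W(z_1,z_2,z_0,z_3)\in K$.
\end{lemma}

\begin{proof}
Apply \eqref{Main} to $(p_k,\dots,p_0,y_0,\infty,y_1,\dots,y_k)$. Omitting an inner vertex $p_i$ gives zero. If we omit some $y_i$, every quadrangle must contain a side $(p_j,p_{j-1})$, and then none of them can contain the additional vertex $\infty$. So three terms remain.

If we omit the additional $\infty$, we obtain a polygon from the previous proof. If we omit $p_k$ or $p_0$, exactly one quadrangle contains no side $(p_j,p_{j-1})$. It is the only quadrangle at the additional $\infty$. Hence it is $(y_0,\infty,y_1,y_2)$, or, when $p_0$ is omitted, it may also be $(0,y_0,\infty,y_1)$.

Put $u=\frac{y_2-y_1}{y_2-y_0}$, and
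\[
w=\rho\{a_3\}\otimes\rho^{-1}\{a_4\}\otimes\cdots,\qquad w'=\rho^{-1}\{a_3\}\otimes\rho\{a_4\}\otimes\cdots .
\]
After we remove the common sign $(-1)^{k+\lfloor k/2\rfloor}$, the equation becomes
\begin{multline*}
\bigl(\rho\{a_1\}+\{a_1^{-1}\}\bigr)\otimes\rho^{-1}\{a_2\}\otimes w-\{u^{-1}\}\otimes\rho^{-1}\{a_1a_2\}\otimes w\\
-\{u\}\otimes\rho\{a_1a_2\}\otimes w'\approx0 .
\end{multline*}
Apply $R^{-1}$ to the last word. Then all the words end with $w$, which is arbitrary. Therefore
\[
\Bigl(\Bigl\{1-\frac1{a_1}\Bigr\}+\Bigl\{\frac1{a_1}\Bigr\}\Bigr)\otimes\Bigl\{\frac1{1-a_2}\Bigr\}
-\Bigl(\Bigl\{\frac1u\Bigr\}+\Bigl\{\frac1{1-u}\Bigr\}\Bigr)\otimes\Bigl\{\frac1{1-a_1a_2}\Bigr\}\in K .
\]
This is the statement of the lemma for $(z_0,z_1,z_2,z_3)=(y_0,\,y_1-y_0,\,y_2-y_1,\,-y_2)$.
\end{proof}

\begin{lemma}\label{LemSymmetric}
The space $K$ contains $J\otimes V^{\mathbb S_3}$ and all elements $\alpha\otimes\alpha'-\alpha'\otimes\alpha$ with $\alpha,\alpha'\in J$.
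\end{lemma}

\begin{proof}
We compute modulo $K$. The element $W$ is symmetric in its first two arguments. For $i=0,1,2$, denote by $W_i$ its value with $z_i$ in the third place and $z_3$ in the fourth. Lemma \ref{LemLocal} says that $W_i=\mathbf iW_j$ for $i\neq j$. Hence $W_0=W_1=W_2$ and $\mathbf iW=W$.

The elements $W$ span $\Xi=(1-\sigma)V\otimes V$, which is stable under $\mathbf s$. So the image of $\Xi$ modulo $K$ is a representation of $H$ in which $\mathbf i$ acts trivially. Since the conjugates of $\mathbf i$ generate $H$, the whole group acts trivially. The same is then true on the image of $J\otimes V=\Xi+\mathbf i\,\Xi$.

For $\xi=(1-\sigma)\alpha\otimes\alpha'$ we have
\begin{equation}\label{Average}
\xi+\mathbf s\xi=(1-\sigma)\alpha\otimes(1-\tau)\alpha' .
\end{equation}
This vanishes when $\alpha'$ is invariant, which proves the first claim.

Next, $\mathbf sW(z_0,z_1,z_2,z_3)=W(z_0,z_1,z_3,z_2)$. So $W$ is symmetric in all four arguments. It follows that
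\[
\Theta=W+\mathbf sW=-\zeta(z_0,z_1)\otimes\iota\zeta(z_2,z_3)
\]
is equal to $-\zeta(z_2,z_3)\otimes\iota\zeta(z_0,z_1)$. Applying $\mathbf i$ to the latter element, we see that $\Theta$ equals its own transpose.

By \eqref{Average}, the space $J\otimes J$ is spanned by the elements $\Theta$ together with the elements $\xi-h\xi$, where $\xi\in J\otimes J$ and $h\in H$. Elements of the second kind lie in $K$. So do their transposes, because transposition normalizes $H$. This proves the second claim.
\end{proof}

\begin{proposition}\label{PropZagier}
If one of $\alpha_1,\dots,\alpha_k\in V$ lies in $J$, then $\alpha_1\otimes\dots\otimes\alpha_k\approx0$.
\end{proposition}

\begin{proof}
We may assume that each $\alpha_i$ lies in $J$ or in $V^{\mathbb S_3}$. Let $\phi$ be a linear functional on $V^{\otimes k}$ modulo $\approx$. It vanishes on shuffle products, so by Ree's theorem \cite[Theorem 3.1]{Reu93}
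\[
\Lambda=\sum_{\pi\in\mathbb S_k}\phi(\alpha_{\pi(1)}\otimes\dots\otimes\alpha_{\pi(k)})\,X_{\pi(1)}\cdots X_{\pi(k)}
\]
is a Lie polynomial. For each $i$, its expansion in the basis of left-normed brackets beginning with $X_i$ is
\[
\Lambda=\sum_{\pi(1)=i}\phi(\alpha_{\pi(1)}\otimes\dots\otimes\alpha_{\pi(k)})\,[\dots[X_{\pi(1)},X_{\pi(2)}],\dots,X_{\pi(k)}].
\]
Add these expansions over all $i$ with $\alpha_i\in J$. By Lemma \ref{LemSymmetric}, the terms with $\alpha_{\pi(2)}$ invariant vanish. The other terms cancel in pairs when $\pi(1)$ and $\pi(2)$ are exchanged. So $\Lambda=0$.
\end{proof}

\subsection{Proof of Proposition \ref{PropKernel}}\label{SecGangl}
By Proposition \ref{PropZagier} we may now take letters in $V/J$. This is the setting of \cite[\S4.2]{MR22}. The symbols $\langle x_0,\dots,x_3\rangle$ and
\[
S(x_0,\dots,x_4)=\sum_{i=0}^4(-1)^i\langle x_0,\dots,\widehat{x_i},\dots,x_4\rangle
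\]
become alternating and projectively invariant. For longer sequences of odd length put
\begin{align*}
S(x_0,\dots,x_{2n+2})={}&\sum_i\langle x_i,\dots,x_{i+3}\rangle\otimes S(\dots,x_i,x_{i+3},\dots)\\
&+\sum_i(-1)^iS(x_i,\dots,x_{i+4})\otimes Q(\dots,x_i,x_{i+4},\dots).
\end{align*}
By \cite[Proposition 4.5]{MR22}, $S(x_0,\dots,x_{2k+2})\approx0$.

Apply this to $(x,0,y,\infty,1,\infty,y_2,\dots,\infty,y_k)$. Cutting off the quadrangle $(x,0,y,\infty)$ leaves a polygon in which every second vertex is $\infty$, and this contributes zero. Two terms remain:
\[
\langle0,y,\infty,1\rangle\otimes S'+S(x,0,y,\infty,1)\otimes w\approx0 .
\]
Here $S'$ and $w=Q(x,1,\infty,y_2,\dots,\infty,y_k)$ do not depend on $y$. As $y_2,\dots,y_k$ vary, $w$ runs over all words of length $k-1$. The first term changes sign under $y\mapsto1-y$. Hence, for every word $w$, the function
\[
T(x,y)=S(x,0,y,\infty,1)\otimes w
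\]
satisfies $T(x,1-y)\approx-T(x,y)$.

Since $T(y,x)=-T(x,y)$, the same holds in the first variable, and so $T(1-x,1-y)\approx T(x,y)$. On the other hand, the projective transformation $z\mapsto1-z$ exchanges $0$ and $1$, so $T(1-x,1-y)=-T(x,y)$. Therefore $T\approx0$.

Thus the five-term relation holds modulo $\approx$ in the first letter, and by (P3) it holds in every letter. By \cite[\S4.1]{MR22}, the map \eqref{Coproduct} is surjective and its kernel is spanned by these five-term combinations. Words containing $\{1\}$ lie in the kernel because $\Li_2^{\L}(1)=0$. \qed

\section{Reduction to linear algebra}

\subsection{Correlators as coefficients of a Lie polynomial}
For $z_1,\dots,z_{2k}\in\F$ put
\[
C(z_1,\dots,z_{2k})=\Cor(0,z_1,z_1+z_2,\dots,z_1+\dots+z_{2k}).
\]
The following additive form of the second shuffle relations is known; compare \cite{Mal20}.

\begin{lemma}\label{LemAdditive}
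Modulo lower depth, $C$ vanishes on shuffle products of nonempty sequences.
\end{lemma}

\begin{proof}
Take a quasi-shuffle relation for $\Li^{\L}_{0;1,\dots,1}(a_1,\dots,a_{2k})$ with $a_i=1+\varepsilon z_i$ and generic $z_i$. Write it in terms of correlators and specialize $\varepsilon\to0$. The terms $\Cor(1,a_1,a_1a_2,\dots)$ become $C(z_1,z_2,\dots)$. Every other term has an entry $0$. It therefore becomes a correlator with values in $\{0,1\}$, which vanishes by (P1).
\end{proof}

Let $z_1,\dots,z_k$ be independent variables, and let $\phi$ be a linear functional on $\mathrm{gr}^{\mathcal D}_k\L_{2k}(\F(z_1,\dots,z_k))$. Consider the words $w$ with $k$ letters $x$ and one letter $e_i$ for each $i$. Define $C(w)$ by substituting $x=0$ and $e_i=z_i$. By Lemma \ref{LemAdditive} and Ree's theorem,
\[
\Phi=\sum_w\phi(C(w))\,w
\]
is a Lie polynomial.

\begin{proposition}\label{PropMember}
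The polynomial $\Phi$ lies in $\mathcal V_k$.
\end{proposition}

\begin{proof}
Fix $\pi$ and put $x_i=z_{\pi(1)}+\dots+z_{\pi(i)}$ for $0\leq i\leq k$. The coefficient of $\prod t_i^{n_i}$ in $f=f_\pi$ is the value of $\phi$ on the correlator in which each $x_i$ is repeated $n_i+1$ times.

Fix $S$ and integers $r_0,\dots,r_k\geq0$. Write $r_i+1$ copies of each $x_i$ in cyclic order. Between two consecutive entries insert $\infty$, unless exactly one of their two indices lies in $S$. The resulting polygon $\Pi$ has
\[
2\Bigl(k+1+\sum r_i-s(S)\Bigr)
\]
vertices. Number them from the beginning of an interval of the complement of $S$. Then the $x_i$ with $i\in S$ occupy odd positions, and the other $x_i$ occupy even positions. For this polygon the series \eqref{Generating} is
\[
\prod_i(1-t_i)^{m_i},\qquad
m_i=\begin{cases}r_i+1,& i\notin S,\\ -(r_i+1),& i\in S.\end{cases}
\]
Replacing $x_i$ by $\infty$ amounts to putting $t_i=0$. Take the alternating sum of $\phi(\QLi)$ over the polygons obtained from $\Pi$ by sending a subset of $\{x_0,\dots,x_k\}$ to $\infty$. Up to sign, this sum equals
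\begin{equation}\label{Pairing}
\Bigl(f,\ \prod_i\frac{(1-t_i)^{m_i}-1}{t_i}\Bigr),
\end{equation}
where the pairing makes the monomials orthonormal.

For $i\notin S$ the $i$-th factor is a polynomial of degree $r_i$. For $i\in S$ it equals $\sum_{j=1}^{r_i+1}(1-t_i)^{-j}$, whose $n$-th coefficient is a polynomial in $n$ of degree $r_i$. So pairing with the $i$-th factor is a differential operator of order exactly $r_i$, evaluated at $t_i=0$ in the first case and at $t_i=1$ in the second. Consequently \eqref{Pairing} is a nonzero multiple of $\partial_0^{r_0}\cdots\partial_k^{r_k}f(1_S)$, plus derivatives of $f$ of lower order at $1_S$.

If $\sum r_i<s(S)$, the polygons have at most $2k$ vertices, and \eqref{Pairing} vanishes by Lemma \ref{LemDegenerate}. Induction on $\sum r_i$ gives (A).

For (B), let $S$ be the complement of $\{i,i+1\}$. Take $r_i=1$ and $r_j=0$ for $j\neq i$. Then
\[
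\Pi=(x_i,\infty,x_i,\infty,x_{i+1},\ x_{i+2},\infty,\dots,\infty,x_{i-1}).
\]
This is the polygon of $E_0$ for $m=1$ in Proposition \ref{PropSliding}. That proposition also applies when some of the points are sent to $\infty$. So \eqref{Pairing} vanishes again. Since $f(1_S)=0$, this gives (B).
\end{proof}

\subsection{Proof of Theorem \ref{ThmLinear}}
Put $x_i=z_1+\dots+z_i$. By (P1),
\[
C(x^{k-1}e_1xe_2\cdots e_k)=\Cor(\underbrace{0,\dots,0}_k,x_1,x_1,x_2,\dots,x_k)\equiv(-1)^k\Bigl[1\Big|\frac{x_2}{x_1}\Big|\dots\Big|\frac{x_k}{x_{k-1}}\Bigr].
\]
By Proposition \ref{PropMember} and the hypothesis, every functional $\phi$ vanishes on this element. Specialization gives Conjecture \ref{ConjNielsen}, and Proposition \ref{PropKernel} then gives Conjecture \ref{ConjDepth}. \qed

\subsection{Weights four and six}\label{SecExamples}
A Lie polynomial $\Phi$ as above is unchanged by the substitution $x\mapsto x+1$. So $f_\pi$ is a form of degree $k$ on the quotient of $\Q^{k+1}$ by the vector $(1,\dots,1)$.

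For $k=2$ it is a binary quadratic form, which by (A) has three distinct zeros. Hence $\mathcal V_2=0$.

For $k=3$ it is a ternary cubic form, which by (A) is singular at $1_{\{0,2\}}$. Each of the lines $t_0=t_2$ and $t_1=t_3$ passes through this point and through two more zeros, so both lines are components. The remaining linear factor vanishes at $1_{\{0,1\}}$ and $1_{\{1,2\}}$. Thus $f_\pi$ is a multiple of
\[
(t_0-t_2)(t_1-t_3)(t_0-t_1+t_2-t_3).
\]
The derivative of this product in $t_0$ equals $1$ at $(0,0,1,1)$. So (B) gives $\mathcal V_3=0$.

Theorem \ref{ThmLinear} therefore recovers the theorem of Zagier and Gangl in weight four, and the theorem of Matveiakin, Rudenko and Charlton in weight six.

\end{document}
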